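\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Quantum electrodynamics in squeezed light:\\
the anomalous magnetic moment of the electron\\
to all orders in the photon density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratio $1+a_e$ of the spin and cyclotron frequencies of an electron in a
linearly polarized, quantized beam is obtained in closed form for a weak
magnetic field of arbitrary direction. Within the Dirac--Pauli equation, the
result is exact in the photon numbers, the mode frequencies and the vacuum
anomaly $\kappa$. It determines the full distribution of $a_e$ in a squeezed
vacuum. For a large mode volume and a field along the magnetic vector of the
beam, $1+a_e=1/\gamma+\kappa\gamma$, where $\gamma m$ is the dressed mass.
For isotropic squeezing at frequency $\Omega$ with squeeze parameter $s$, the
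term linear in the photon density is
$\delta a_e=-(4\alpha/3\pi)(1+\kappa+3\kappa^2+\kappa^3)(\Omega/m)^2\sinh^2(s)$.
This replaces the earlier value $-(4\alpha/\pi)\sinh^2(s)$.
\end{abstract}

The effect of a photon population on the mass and magnetic moment of the
electron has been calculated to first order in the photon density for high
frequency irradiation \cite{avan}, for thermal radiation \cite{thermal} and,
by Svozil, for the squeezed vacuum \cite{svozil}. A later version of the last
work keeps the mass shift and postpones the magnetic moment \cite{putz}.
Solutions to all orders are known for a quantized plane wave without a static
field \cite{berson,qu}, for an electron with anomalous moment in a classical
plane wave \cite{ternov}, and for waves travelling along a magnetic field
\cite{redmond}. Closest to the present work is the semiclassical theory of
Ruiz, Ellison and Dodin \cite{ruiz}, which treats a Dirac particle without
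anomaly in a classical wave of any amplitude and a slowly varying background.
Here the wave is quantized, the static field has arbitrary direction, and the
vacuum anomaly is kept to all orders. To my knowledge the result,
Eqs.~(\ref{G}) and (\ref{ae}), is new \cite{fn-new}.

The photon lines which describe the squeezed population can be summed by
treating the occupied modes exactly, as follows \cite{fn-units}. Take finitely
many modes of distinct frequencies $\omega_j$ in a volume $V$, propagating
along $z$ and polarized along $x$,
\begin{equation}
{\bf A}=\hat{\bf x}\sum_j\frac{c_je^{i\omega_jz}+c_j^\dagger e^{-i\omega_jz}}
{\sqrt{2\omega_jV}},\qquad
H_f=\sum_j\omega_jc_j^\dagger c_j,\qquad {\bf E}=-i[H_f,{\bf A}].
\end{equation}
The empty modes are represented by the renormalized mass $m$ and by a Pauli
term with $\kappa\approx\alpha/2\pi$. In a uniform static field ${\bf B}$ the
Hamiltonian is
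\begin{equation}
H=\bm\alpha\cdot(\bm\Pi-e{\bf A})+\beta m+H_f
-\frac{\kappa e}{2m}\left[\beta\bm\Sigma\cdot({\bf B}+\hat{\bf z}\times{\bf E})
-i\beta\bm\alpha\cdot{\bf E}\right],
\label{H}
\end{equation}
where $\bm\Pi$ is the kinetic momentum in the static field alone, so that
$[\Pi_i,\Pi_j]=i\epsilon_{ijk}b_k$ with ${\bf b}=e{\bf B}$. The word ``exact''
always refers to this Hamiltonian \cite{fn-model}. In intermediate steps
$m=1$.

The transformation $H\to e^{iH_fz}He^{-iH_fz}$ \cite{llp} replaces $\Pi_z$ by
$\Pi_z-H_f$, and $eA_x/m$ by the position independent operator
\begin{equation}
X=\sum_jg_j(c_j+c_j^\dagger),\qquad g_j=\frac{e}{m\sqrt{2\omega_jV}}.
\end{equation}
With two commuting sets of Pauli matrices $\rho$ and $\sigma$, choose
\begin{equation}
\bm\alpha=(-\rho_2\sigma_y,\ \rho_2\sigma_x,\ \rho_3),\qquad
\beta=\rho_1,\qquad
\beta\bm\Sigma=(\sigma_x,\ \sigma_y,\ \rho_1\sigma_z).
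\end{equation}
The two terms of (\ref{H}) which contain ${\bf E}$ combine to
$(1-\rho_3)(i\kappa/2)[H_f,X]\sigma_y$. Hence
$H={\cal H}(\bm\Pi)-(\kappa/2)\beta\bm\Sigma\cdot{\bf b}$, with
\begin{equation}
{\cal H}({\bf P})=\begin{pmatrix}P_z&1-i\check\pi\\ 1+i\check\pi&2M-P_z\end{pmatrix},
\qquad M=H_f+\frac{i\kappa}{2}[H_f,X]\sigma_y .
\label{calH}
\end{equation}
Here $\bm\pi=(P_x-X,P_y)$ and $\check\pi=\pi_y\sigma_x-\pi_x\sigma_y$, so that
$\check\pi^2=\bm\pi^2$. Since $[X,[H_f,X]]=2\sum_jg_j^2\omega_j$ is a number,
\begin{equation}
M=RH_fR^\dagger-C,\qquad R=e^{-i\kappa X\sigma_y/2},\qquad
C=\frac{\kappa^2}{4}\sum_jg_j^2\omega_j .
\end{equation}
The unitary $R$ is the operator form of the spin rotation found for classical
waves in \cite{ternov}.

The mass is calculated first. Let ${\bf B}=0$, so that ${\bf P}$ is the
conserved total momentum, and put $q=E-P_z>0$. The upper row of
${\cal H}\psi=E\psi$ gives $\psi_+=T\psi_-$ with $T=(1-i\check\pi)/q$. As $R$
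commutes with $\bm\pi^2$, the lower row is then solved by
\begin{gather}
u({\bf P})=N\begin{pmatrix}T\\ 1\end{pmatrix}R\,\phi,\qquad
h\phi=\varepsilon\phi,\qquad h=H_f-C+\frac{1+\bm\pi^2}{2q},
\label{u}\\
E=\varepsilon+q/2,\qquad P_z=\varepsilon-q/2 .
\label{EP}
\end{gather}
The two columns of $u$ are the two spin states, $\phi$ is a normalized photon
state, and $N>0$ is fixed by $u^\dagger u=1$, the product including the photon
variables. Expectation values in $\phi$ are denoted by $\langle\cdot\rangle$.

In the coordinates $r_j=(c_j+c_j^\dagger)/\sqrt{2\omega_j}$, $h$ is a real
Hamiltonian of coupled oscillators. Its squared frequencies
$\tilde\omega_j^2(q)$ are the eigenvalues of the matrix
$\omega_j^2\delta_{jl}+(2/q)g_jg_l\sqrt{\omega_j\omega_l}$. Completing the
square yields
\begin{equation}
\varepsilon=\frac{1+P_y^2}{2q}+\frac{P_x^2}{2(q+\mu)}
+\sum_j\left[\tilde\omega_j\left(n_j+\tfrac12\right)-\tfrac12\omega_j\right]-C,
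\qquad \mu=\sum_j\frac{2g_j^2}{\omega_j}.
\label{eps}
\end{equation}
For given photon numbers $n_j$, the dressed electron is at rest at the momentum
${\bf P}^0$ where $\nabla_{\bf P}E=0$. By (\ref{EP}) and (\ref{eps}) this means
$P_x=P_y=0$ and $\partial\varepsilon/\partial q=-1/2$. The Hellmann--Feynman
theorem gives $\partial\varepsilon/\partial q=-(1+\langle X^2\rangle)/2q^2$
there, so that
\begin{equation}
q=\gamma\equiv\sqrt{1+\xi^2},\qquad \xi^2\equiv\langle X^2\rangle,\qquad N^2=\tfrac12 .
\label{rest}
\end{equation}
Moreover $\partial P_z/\partial q=-1$, and therefore
$\partial_i\partial_jE=\delta_{ij}/m_i$, where $\partial_i=\partial/\partial P_i$ and
\begin{equation}
m_x=\gamma+\mu,\qquad m_y=\gamma,\qquad
\frac1{m_z}=\frac{\partial^2\varepsilon}{\partial q^2}
=\frac1\gamma-\frac{1}{2\gamma^2}\frac{\partial\langle X^2\rangle}{\partial q}.
\label{masses}
\end{equation}

It will be required that the rest point exists, that $m_z>0$, and that
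$\varepsilon$ is a simple eigenvalue of $h$. For one mode all three conditions
hold at any coupling and any photon number $n$. The oscillator spectrum is then
simple, and
\begin{equation}
\langle X^2\rangle=(2n+1)\eta,\qquad \eta=g^2(1+\mu/q)^{-1/2}.
\label{eta}
\end{equation}
Thus $(1+\langle X^2\rangle)/q^2$ decreases strictly from $\infty$ to $0$, and
(\ref{rest}) has exactly one solution. At this solution
$\gamma/m_z=1-\xi^2\mu/[4\gamma^2(\gamma+\mu)]>0$.

For $V\to\infty$ at fixed densities $n_j/V$, the frequency matrix is an
analytic perturbation of order $1/qV$ of a diagonal matrix with distinct
entries. Hence $\mu$, $C$ and $\partial\langle X^2\rangle/\partial q$ vanish,
$\sum_jn_j(\tilde\omega_j-\omega_j)\to\xi^2/2q$, and
\begin{equation}
m_x,\,m_y,\,m_z\to m\sqrt{1+\xi^2},\qquad
\xi^2\to\sum_j\frac{4\pi\alpha\,n_j}{m^2\omega_jV},\qquad
P^0_z-\sum_jn_j\omega_j\to0 .
\label{mass}
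\end{equation}
This is the known intensity dependent mass \cite{kibble}. The last relation
shows that ${\bf P}^0$ is the total momentum which the photons and a resting
electron have before their interaction is switched on.

The anomalous magnetic moment will be defined as in a Penning trap, by
$1+a_e=\lim_{B\to0}\omega_s/\omega_c$, where $\omega_s$ and $\omega_c$ are the
spin and cyclotron frequencies in the lowest Landau levels. Both frequencies
follow from (\ref{u}) by the effective mass method of band theory
\cite{luttinger}. Put ${\bf Q}=\bm\Pi-{\bf P}^0$, $E^0=E({\bf P}^0)$ and
$H_0={\cal H}({\bf P}^0)-E^0$. Without approximation,
\begin{equation}
H-E^0=H_0+V_1+V_2,\qquad V_1=\bm\alpha\cdot{\bf Q},\qquad
V_2=-\frac\kappa2\,\beta\bm\Sigma\cdot{\bf b}.
\end{equation}
From now on $u$ and its derivatives are taken at ${\bf P}^0$. Differentiating
$({\cal H}-E)u=0$ once and twice gives
\begin{equation}
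H_0\,\partial_ju=-\alpha_ju,\qquad D_{ij}+D_{ji}=\delta_{ij}/m_i,\qquad
D_{ij}\equiv u^\dagger\alpha_i\,\partial_ju .
\label{D}
\end{equation}
In particular $u^\dagger\alpha_ju=0$, and
$D_{ij}=-(\partial_iu)^\dagger H_0\,\partial_ju=D_{ji}^\dagger$. Define an
operator on two component wave functions $\chi({\bf x})$ by
\begin{equation}
H_{\rm eff}=D_{ij}Q_iQ_j+u^\dagger V_2u .
\label{Heff}
\end{equation}

To see that $H_{\rm eff}$ governs the motion, let $W=u+W_1+W_2$, where
$W_1=(\partial_ju)Q_j$ and
\begin{equation}
H_0W_2=uH_{\rm eff}-V_1W_1-V_2u .
\label{W2}
\end{equation}
Eliminating the upper component turns an equation $H_0w=f$ into
$2(h-\varepsilon)R^\dagger w_-=R^\dagger(f_-+T^\dagger f_+)$. Since
$\varepsilon$ is a simple oscillator eigenvalue, this is solvable in Schwartz
functions of the $r_j$ whenever $f$ is such a function and $u^\dagger f=0$. By
(\ref{Heff}), this condition holds for the coefficient of each $Q_iQ_j$ and
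each $b_k$ in (\ref{W2}). So $W_2$ exists, and
\begin{equation}
(H-E^0)W-WH_{\rm eff}=V_1W_2+V_2(W_1+W_2)-(W_1+W_2)H_{\rm eff}.
\label{rem}
\end{equation}
Let $\chi$ be a normalized wave packet in a fixed number of Landau levels of
$H_{\rm eff}$, with the component of ${\bf Q}$ along ${\bf b}$ of order
$b^{1/2}$. On such states each factor ${\bf Q}$ is $O(b^{1/2})$, and
$e^{-iH_{\rm eff}t}$ preserves this property. The right hand side of
(\ref{rem}) is therefore $O(b^{3/2})$, and Duhamel's formula gives, for fixed
$V$ and $n_j$,
\begin{equation}
\bigl\|e^{-i(H-E^0)t}W\chi-We^{-iH_{\rm eff}t}\chi\bigr\|\le{\rm const}\cdot b^{3/2}|t| .
\end{equation}
As $b\to0$, $W\chi-u\chi\to0$, and the error vanishes over any fixed number of
cyclotron periods.

It remains to evaluate (\ref{Heff}). Its part symmetric in $i,j$ is fixed by
(\ref{D}). The antisymmetric part is $(i/2)\epsilon_{ijk}D_{ij}b_k$. The
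derivative in $D_{ij}$ may act on $N$, on $\phi$ or on $T$. The first term
vanishes because $u^\dagger\alpha_iu=0$. In the second term,
\begin{equation}
(T^\dagger,1)\,\bm\alpha\begin{pmatrix}T\\ 1\end{pmatrix}
=\left(\frac{2\pi_x}{q},\ \frac{2\pi_y}{q},\ \frac{1+\bm\pi^2}{q^2}-1\right)
\end{equation}
is real, independent of spin, and commutes with $R$. As $\phi$ can be chosen
real, this term is a real multiple of the unit matrix. The third term is
$\frac12\langle R^\dagger d_{ij}R\rangle$, with
\begin{gather}
d_{ij}=(T^\dagger,1)\,\alpha_i\begin{pmatrix}\partial_jT\\ 0\end{pmatrix}
=\gamma\,(\partial_iT)^\dagger\,\partial_jT,\\
T=\frac{1-iX\sigma_y}{\gamma},\qquad
(\partial_xT,\partial_yT,\partial_zT)=\frac1\gamma\,(i\sigma_y,\,-i\sigma_x,\,T).
\end{gather}
Multiplying out,
\begin{equation}
d_{yz}-d_{zy}=\frac{2i(\sigma_x+X\sigma_z)}{\gamma^2},\quad
d_{zx}-d_{xz}=\frac{2i\sigma_y}{\gamma^2},\quad
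d_{xy}-d_{yx}=\frac{2i\sigma_z}{\gamma}.
\label{d}
\end{equation}
These expressions are anti-Hermitian, and so is $D_{ij}-D_{ji}$. The real
second term must therefore drop out of the antisymmetric part. The Pauli term
in (\ref{Heff}) is $-(\kappa/2)\,{\bf b}\cdot\langle R^\dagger{\bf S}R\rangle$, with
\begin{align}
S_x&=\tfrac12(T^\dagger\sigma_xT+\sigma_x)
=\frac{(2+\xi^2-X^2)\sigma_x+2X\sigma_z}{2\gamma^2},\nonumber\\
S_y&=\tfrac12(T^\dagger\sigma_yT+\sigma_y)
=\frac{(2+\xi^2+X^2)\sigma_y}{2\gamma^2},\label{S}\\
S_z&=\tfrac12(T^\dagger\sigma_z+\sigma_zT)=\frac{\sigma_z-X\sigma_x}{\gamma}.\nonumber
\end{align}
The rotation $R$ leaves $\sigma_y$ fixed, while
\begin{equation}
R^\dagger\sigma_xR=\sigma_x\cos\kappa X+\sigma_z\sin\kappa X,\qquad
R^\dagger\sigma_zR=\sigma_z\cos\kappa X-\sigma_x\sin\kappa X .
\end{equation}
At ${\bf P}^0$ the state $\phi$ has definite parity, so odd functions of $X$
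average to zero. It is also independent of $\kappa$. The remaining averages
can thus be expressed by
\begin{equation}
F(\kappa)=\langle\cos\kappa X\rangle,\qquad
F'=-\langle X\sin\kappa X\rangle,\qquad F''=-\langle X^2\cos\kappa X\rangle .
\end{equation}
Adding the contributions of (\ref{d}) and (\ref{S}), one arrives at
\begin{equation}
H_{\rm eff}=\sum_i\frac{Q_i^2}{2m_i}-\frac1{2\gamma}\sum_iG_i\,b_i\,\sigma_i ,
\end{equation}
\begin{equation}
\boxed{\begin{aligned}
G_x&=\frac1\gamma\left[(1+\kappa)(F+F')+\frac\kappa2\,(\xi^2F+F'')\right],\\
G_y&=\frac1\gamma+\kappa\gamma,\\
G_z&=(1+\kappa)F+\kappa F' .
\end{aligned}}
\label{G}
\end{equation}
The spin splitting is $\omega_s=\gamma^{-1}(\sum_iG_i^2b_i^2)^{1/2}$. The linear
equations of motion $\dot Q_i=\sum_{jk}\epsilon_{ijk}(Q_j/m_j)b_k$ give
$\omega_c^2=\sum_im_ib_i^2/(m_xm_ym_z)$. The anomalous magnetic moment is
therefore
\begin{equation}
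\boxed{\;1+a_e=\left[\frac{m_xm_ym_z}{\gamma^2}\,
\frac{\sum_iG_i^2B_i^2}{\sum_im_iB_i^2}\right]^{1/2}
\ \xrightarrow{\;V\to\infty\;}\
\left[\sum_iG_i^2\,\frac{B_i^2}{B^2}\right]^{1/2}.\;}
\label{ae}
\end{equation}
Without the wave, $F=\gamma=m_i=1$ and $a_e=\kappa$.

The function $F$ is the characteristic function of an oscillator eigenstate.
For one mode it is $F=e^{-\kappa^2\eta/2}L_n(\kappa^2\eta)$, where $L_n$ is a
Laguerre polynomial and $\eta$ is given by (\ref{eta}) at $q=\gamma$. For
several modes it is a product of such factors, one for each normal mode. For
one mode and $V\to\infty$, $F$ tends to the Bessel function $J_0(w)$ with
$w=\sqrt2\,\kappa\xi$, as for atoms dressed by a radio frequency field
\cite{haroche}, and
\begin{align}
G_x&=\frac1\gamma\left\{(1+\kappa)\bigl[J_0(w)-\sqrt2\,\xi J_1(w)\bigr]
+\frac\kappa2\,\xi^2J_2(w)\right\},\nonumber\\
G_z&=(1+\kappa)J_0(w)-wJ_1(w).
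\label{bessel}
\end{align}

An electron at rest in a one mode squeezed vacuum of frequency $\Omega$ is now
defined as the superposition of the dressed rest states with the photon number
amplitudes of the squeezed vacuum \cite{fn-prep}. The value (\ref{ae}) for
$n=2l$ then occurs with probability \cite{loudon}
\begin{equation}
p_{2l}=\binom{2l}{l}\frac{\tanh^{2l}(s)}{4^l\cosh(s)},\qquad
\sum_np_nx^n=\left[1+(1-x^2)\sinh^2(s)\right]^{-1/2}.
\label{pn}
\end{equation}
This is the distribution of $a_e$ for every $s$. For bright squeezing, let
$s,V\to\infty$ at fixed $\xi_0^2=4\pi\alpha\sinh^2(s)/(m^2\Omega V)$. With
$x=e^{-\tau/\sinh^2(s)}$, the generating function tends to $(1+2\tau)^{-1/2}$.
Hence $\xi^2$ is distributed in the limit as $\xi_0^2Z^2$, where $Z$ is a
standard normal variable. The substitution $\xi_0Z=\sinh(\vartheta/2)$ gives
$\gamma=\cosh(\vartheta/2)$ and reduces the means of $\gamma^{\pm1}$ to the
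integrals
$K_\nu(\zeta)=\int_0^\infty e^{-\zeta\cosh\vartheta}\cosh(\nu\vartheta)\,d\vartheta$,
with $\zeta=1/(4\xi_0^2)$. The mean mass, and the mean anomaly for ${\bf B}$
along $y$, are
\begin{align}
\overline m(\Omega,s)&=m\sqrt{\frac{\zeta}{2\pi}}\;e^\zeta\,[K_0(\zeta)+K_1(\zeta)],\\
1+\overline{a_e}(\Omega,s)&=\sqrt{\frac{2\zeta}{\pi}}\;e^\zeta K_0(\zeta)
+\kappa\,\frac{\overline m(\Omega,s)}{m}.
\end{align}
For $\xi_0\ll1$ the standard deviation of $a_e$ is $\sqrt2$ times the magnitude
of its mean shift. For a coherent state in the same limit, $\xi^2$ and $a_e$
are sharp.

Contact with perturbation theory is made by inserting
$F=1-\kappa^2\xi^2/2+O(\xi^4)$ into (\ref{G}). For $\delta a_e=a_e-\kappa$, the
term linear in the photon density is
\begin{equation}
\delta a_e=-\frac{\xi^2}{2}\,
\frac{(1+\kappa)^3B_x^2+(1-\kappa)B_y^2+\kappa^2(3+\kappa)B_z^2}{B^2}.
\label{first}
\end{equation}
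The classical spin equation provides an independent check of all three
coefficients \cite{fn-bmt}. At second order in the coupling, a diagonal matrix
element in a number state involves emission and absorption in one and the same
mode. The shifts (\ref{first}) therefore add for modes of arbitrary directions
and linear polarizations. For an isotropic, unpolarized occupation
$n(\omega)$, each $B_i^2/B^2$ averages to $1/3$, and (\ref{mass}) gives
$\sum\xi^2=(4\alpha/\pi m^2)\int\omega\,n(\omega)\,d\omega$. Thus
\begin{equation}
\frac{\delta m}{m}=\frac{2\alpha}{\pi m^2}\int_0^\infty\omega\,n(\omega)\,d\omega,
\qquad
\delta a_e=-\frac23\,(1+\kappa+3\kappa^2+\kappa^3)\,\frac{\delta m}{m}.
\label{iso}
\end{equation}
For a Planck spectrum and $\kappa=0$ these are the known thermal shifts
$\pi\alpha T^2/3m^2$ and $-2\pi\alpha T^2/9m^2$ \cite{thermal}, where $T$ now
denotes the temperature. For the occupation
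$n(\omega)=\Omega\sinh^2(s)\,\delta(\omega-\Omega)$ used in \cite{svozil}, the
mass shift of that paper is recovered, but the correction to the anomalous
magnetic moment is
\begin{equation}
\delta a_e(\Omega,s)=-\frac{4\alpha}{3\pi}\,(1+\kappa+3\kappa^2+\kappa^3)
\left(\frac\Omega m\right)^2\sinh^2(s).
\label{shell}
\end{equation}
The frequency independent value $-(4\alpha/\pi)\sinh^2(s)$ of \cite{svozil} was
extracted from a vertex term proportional to $\gamma_\mu$. Such a term belongs
to the charge form factor, and by the Ward identity it is compensated by the
wave function renormalization.

For $\Omega=1$ eV, Eq.~(\ref{shell}) gives
$\delta a_e\approx-1.2\times10^{-14}\sinh^2(s)$, twelve orders of magnitude
below the earlier value. Even for this idealized isotropic population, the
shift reaches the experimental uncertainty $1.3\times10^{-13}$ \cite{fan} only
at $s\approx1.9$. It becomes comparable to $\kappa$ at $s\approx13$ rather than
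$s\approx0.35$. In a beam, (\ref{first}) shows that a field along the direction
of propagation is about $3\kappa^2\approx4\times10^{-6}$ times as sensitive as
a transverse one. For ${\bf B}$ along $y$, the anomaly
$a_e=1/\gamma+\kappa\gamma-1$ changes sign at $\xi^2\approx2\kappa$, which
corresponds to $6\times10^{15}$ W/cm$^2$ at a wavelength of 1 $\mu$m. It attains
its minimum $2\sqrt\kappa-1\approx-0.93$ at $\gamma=\kappa^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{fn-new}
No priority is claimed for the solution at ${\bf B}=0$ or for the mass
(\ref{mass}). Nor is it claimed for two limits at $\kappa=0$: the classical
wave, which lies within the scope of \cite{ruiz}, and the first order in the
density, which lies within that of \cite{avan,thermal}.
\bibitem{fn-units}
Here $\hbar=c=1$ and $e^2=4\pi\alpha$; the charge $e$ includes its sign.
\end{thebibliography}

\end{document}
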